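# Supersymmetry without a scan: searches that no cascade can weaken

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LHC coverage of the 19-parameter pMSSM has been assessed by simulating random points, which gives no guarantee for the points that were not drawn. In this paper we derive coverage bounds that hold for every squark and gluino cascade. We compare each spectrum with a benchmark in which the lightest superpartner (LSP), of mass $m$, inherits the velocity of its parent. We first determine all weights $w(k)$ of the missing transverse momentum $k$ whose mean cannot be pushed below the benchmark value by any pair of visible cascades. Every non-constant one grows at least like $e^{3k/2m}/\sqrt{k}$, so no single cut qualifies. These weights nevertheless give one inequality that certifies that a whole continuum of spectra is found in at least one ordinary inclusive signal region. Unequal parents and asymmetric decay chains are included. We then show that no cascade lowers the probability for a long-lived chargino to reach a detector radius $R$ if and only if $c\tau\le 3.33\,R$, a range that contains pure winos and higgsinos. The bounds hold at particle level, without jet or angular cuts, and we claim no new mass limit.

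## 1. Introduction

The LHC has searched for supersymmetry for more than fifteen years. Its analyses are designed on a few benchmark spectra, while the phenomenological MSSM (pMSSM) allows a great variety of decay chains. One therefore needs to know when sensitivity to a benchmark implies sensitivity to the other spectra.

Conley, Gainer, Hewett, Le and Rizzo [1] addressed this question by passing about 71,000 pMSSM points through eleven ATLAS missing-energy (MET) analyses at 14 TeV. With 1 fb$^{-1}$ and a 50% background uncertainty, they found 99.4% of their flat-prior sample and 68% of their log-prior sample. Compressed spectra and long-lived charginos were prominent among the misses. Later studies used real data and larger samples [2–5], including the 310,327 points of ATLAS [3]. All of these results describe a sample and depend on its prior.

Two other approaches come closer to a general statement. Dreiner, Krämer and Tattersall [6] set limits on nearly degenerate spectra, which they adopted on physical grounds as the worst case. Simplified-model limits can also be applied to a full spectrum one topology at a time. In the study of Ambrogi et al. [7], this missed 40–45% of the bino- and higgsino-LSP points that ATLAS had excluded. Asymmetric branches, notably from squark–gluino production, were the leading cause.

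Here we replace the sample by a proof. We determine exactly which MET weights have a velocity-preserving decay as their worst case, and we use them to certify coverage for all cascades at once. We do the same for long-lived charginos, whose production in cascades was left open in [1]. To our knowledge, the classification of weights, the coverage certificate and the lifetime threshold are new.

Several ingredients are known. The isotropy of Majorana decays is established in [8]. Agashe, Franceschini and Kim used isotropy to obtain production-independent features of energy spectra [9]. The relation between MET and initial-state recoil near a decay threshold appears in [10]. Spherical means in hyperbolic space are classical [11].

The improvement over [1–7] is in generality and certainty. We run no simulation, and we neither recompute their percentages nor raise an experimental limit.

Section 2 reviews the model space and Section 3 sets up the analysis. Section 4 contains the MET results, Section 5 treats long-lived sparticles, and Section 6 concludes.

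## 2. Review of the Model Space

### 2.1 Assumptions

We assume the following.

(*i*) R-parity is conserved. Each event contains two parents, squarks or gluinos, of masses $M_1$ and $M_2$. They decay promptly and are treated in the narrow-width approximation.

(*ii*) The decays conserve CP. This is a defining property of the pMSSM once the CKM phase is neglected.

(*iii*) The LSP has mass $m>0$. The MET is the transverse momentum carried by the LSPs and neutrinos. Invisible states degenerate with the LSP are counted as the LSP.

Production is arbitrary. It may include any parton densities, radiation and spin correlations. A cascade may have any number of steps, with many-body decays, off-shell states and polarized charginos.

### 2.2 Cascades as isotropic kicks

Unit four-velocities form the hyperbolic space $H^3$, in which distance is relative rapidity. Let a parent have four-velocity $u$, and write the invisible four-momentum of its chain as $\mu v$ with $v^2=1$. Then $m\le\mu\le M$. We call $\eta$, defined by $\cosh\eta=u\cdot v$, the *kick*. The visible system has non-negative mass squared, so

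$$0\le\eta\le\ln(M/\mu).\tag{1}$$

**Lemma 1.** *Restrict each chain to any set of decays that is invariant under rotations and CP. At fixed parent velocities the two chains are independent, and the distribution of $(\mu,\eta)$ does not depend on production. Given $(\mu,\eta)$, the velocity $v$ is uniform on the sphere of radius $\eta$ about $u$. The same holds if $v$ is the velocity of an intermediate sparticle, summed over both charges.*

*Proof.* The joint distribution is $\mathrm{Tr}[\rho\,D_1\otimes D_2]$. Here $\rho$ is the production density matrix, and $D_i$ is the decay matrix summed over everything except $\mu$, $\eta$ and the rest-frame direction $\mathbf n$ of $v$. The colour sum makes $D_i$ proportional to the identity in colour.

For a scalar, rotational invariance makes $D_i$ independent of $\mathbf n$. For a spin-½ parent it allows

$$D_i=d_0(\mu,\eta)\,\mathbb 1+d_1(\mu,\eta)\,\boldsymbol\sigma\cdot\mathbf n .$$

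CP maps a Majorana particle at rest to itself with the same spin. It preserves the set of decays and reverses $\mathbf n$. Hence $d_1=0$. Both matrices are then multiples of the identity, and the trace factorizes. ∎

The lemma applies equally to the decay of a slepton or neutralino within a chain.

## 3. Analysis Procedure

### 3.1 Weights and the benchmark

We give an event with MET $k$ the weight $w(k)$, where $w$ is measurable and locally bounded. A cut is the special case of a step function.

The benchmark has the same production as the spectrum under study, with $\mu=m$ and $\eta=0$ in both chains. Its MET is

$$k_{\rm b}=m\,|\mathbf u_{1T}+\mathbf u_{2T}|,\tag{2}$$

where $\mathbf u_i=\mathbf p_i/M_i$. For equal parent masses this is $m/M$ times the transverse momentum of the pair. For unequal masses it is non-zero even without radiation, and equals $m\,p_T\,|1/M_1-1/M_2|$.

We call $w$ *cascade-proof at mass $m$* if

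$$\big\langle w\big(m|\mathbf v_{1T}+\mathbf v_{2T}|\big)\big\rangle\ \ge\ w(k_{\rm b})\tag{3}$$

for all $u_1,u_2$ and all kicks $\eta_1,\eta_2$. The average runs over the two spheres of Lemma 1.

### 3.2 Averaging over a kick

In the coordinates $\mathbf u$, the Laplacian of $H^3$ is

$$\Delta=(\delta^{ij}+u^iu^j)\,\partial_i\partial_j+3u^i\partial_i .\tag{4}$$

Let $A_\eta F(u)$ be the mean of $F$ over the sphere of radius $\eta$ about $u$.

**Lemma 2.** *A smooth function $F$ satisfies $A_\eta F\ge F$ for all $\eta$ if and only if $\Delta F\ge0$, that is, if and only if $F$ is subharmonic. In that case $A_\eta F$ is non-decreasing in $\eta$.*

*Proof.* The sphere has area $4\pi\sinh^2\eta$, so the divergence theorem gives

$$\frac{d}{d\eta}A_\eta F(u)=\frac{1}{4\pi\sinh^2\eta}\int_{{\rm dist}(u,v)<\eta}\Delta F\,dV .$$

If $\Delta F\ge0$, the derivative is non-negative. If $\Delta F(u)<0$, it is negative for small $\eta>0$. ∎

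Spheres are compact, so the inequality and the monotonicity pass to locally uniform limits. A function that is subharmonic in each of two velocities can be averaged over them one at a time.

### 3.3 Statistical procedure

Consider inclusive regions $k>k_j$, with $k_0<k_1<\dots<k_J$. Let $n_j$ be the number of signal events needed in region $j$. It may come from the $5\sigma$ criterion of [1], with any background uncertainty, or from an exclusion criterion. As in [1], a spectrum is *found* if its expected yield exceeds the threshold in at least one region.

If $N(k)$ is the expected number of signal events above $k$, then the expected sum of a continuous non-decreasing weight with $w(0)=0$ is

$$S_w=\int_0^\infty w'(k)\,N(k)\,dk .\tag{5}$$

## 4. Results: Inclusive MET Analyses

### 4.1 The cascade-proof weights

Define

$$z=\sqrt{1+\frac{9k^2}{m^2}},\qquad g_m(k)=\frac{e^{z/2}}{\sqrt{1+z}},\qquad \kappa_m(k)=\frac{g_m'}{g_m}=\frac{z-1}{2k}.$$

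The function $\kappa_m$ is smaller than $3/(2m)$ and decreases with $m$.

**Theorem 1.** *Every weight of the form*

$$w(k)=w(0)+\int_0^k g_m(x)\,h(x)\,dx,\qquad h\ge0\ \text{non-decreasing},\tag{6}$$

*is cascade-proof at mass $m$. Conversely, every cascade-proof weight agrees with one of these almost everywhere.*

*Proof.* First suppose that $w(|\mathbf K|)$ is smooth on the plane. By Lemma 2, condition (3) holds exactly when

$$F(u)=w(|\mathbf K|),\qquad \mathbf K=m\mathbf u_T+\mathbf c,$$

is subharmonic for every vector $\mathbf c$. This vector is the transverse momentum from the other chain. Since it is arbitrary, $\mathbf K$ and $\mathbf u_T$ can be chosen independently.

The Hessian of $w(|\mathbf K|)$ has eigenvalue $w''$ along $\mathbf K$ and $w'/k$ across it. Let $a$ and $b$ be the components of $\mathbf u_T$ in these directions. Equation (4) gives

$$\Delta F=m^2\Big[w''(1+a^2)+\frac{w'}{k}(1+b^2)\Big]+3m\,a\,w' .\tag{7}$$

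Large $|b|$ requires $w'\ge0$, and large $|a|$ requires $w''\ge0$. Where $w'=0$, these conditions suffice. Where $w'>0$, we need $w''>0$, and the minimum of (7) lies at $b=0$, $a=-3w'/(2mw'')$. This minimum is non-negative exactly when

$$\Big(\frac{w''}{w'}\Big)^2+\frac1k\,\frac{w''}{w'}\ \ge\ \frac{9}{4m^2}.$$

The positive root of the corresponding quadratic is $\kappa_m$. The full condition is therefore

$$w'\ge0,\qquad w''\ge\kappa_m\,w' .\tag{8}$$

It says that $h=w'/g_m$ is non-negative and non-decreasing.

For a general $h$ in (6), approximate it by smooth non-decreasing functions that vanish near the origin. The corresponding weights converge locally uniformly, so (3) holds in the limit.

For the general converse, set $\eta_2=0$ in (3) and convolve in $\mathbf c$ with a smooth, non-negative, radial kernel of compact support. The result is a smooth radial weight that obeys the same inequality, and hence (8). As the kernel shrinks, these weights converge to $w$ locally in $L^1$. The inequalities (8) are linear, so they hold for $w$ as distributions on $k>0$. Thus $w'/g_m$ is a non-negative, non-decreasing function. ∎

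A convenient example is

$$w(k)=\max\{0,\ e^{\lambda(k-k_0)}-1\},\qquad \lambda\ge\frac{3}{2m}.\tag{9}$$

Three features of the theorem are worth noting.

(*i*) Every non-constant solution grows at least like $e^{3k/2m}/\sqrt k$. No cut is cascade-proof, and the coefficient $3/2$ in (9) cannot be lowered.

(*ii*) Convexity is not enough. Even $w=k^2$ violates (8) for $k>2\sqrt2\,m/3$. The reason is that a kick raises the mean LSP momentum along the parent's direction, and that direction may oppose the MET.

(*iii*) The obstruction is physical. The decay $\tilde q\to q\tilde\chi^0_1$ gives the kick $\ln(M/m)$, which is small for a compressed spectrum. At large $k$, the configuration that saturates (8) has $|\mathbf u_T|\simeq1$, an ordinary parent velocity at the LHC.

### 4.2 Global results

We now include neutrinos. Let $B_i$ be the probability that chain $i$ contains none.

**Theorem 2.** *Let $w$ have the form (6) with $w(0)=0$. For every production configuration, the mean of $w$ over all decays is at least*

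- *(a) $\displaystyle\min_{m\le\mu_i\le M_i}w(|\mu_1\mathbf u_{1T}+\mu_2\mathbf u_{2T}|)$, for any two parents;*
- *(b) $B_1B_2\,w(k_{\rm b})$, for any two parents;*
- *(c) $w(k_{\rm b})$, if the parents are the same species or antiparticles of each other.*

*Moreover, each pair of neutrino-free decay modes separately has mean weight at least $w(k_{\rm b})$.*

*Proof.* Condition on $(\mu_i,\eta_i)$. The calculation (7) involves only the invisible mass of the chain being averaged. Since $\kappa_{\mu_i}\le\kappa_m$, condition (8) holds for both chains. Lemmas 1 and 2 then give

$$\langle w\rangle\ \ge\ \big\langle w(|\mu_1\mathbf u_{1T}+\mu_2\mathbf u_{2T}|)\big\rangle .\tag{10}$$

This proves (a). Neutrino-free modes have $\mu_i=m$, and all other modes have non-negative weight. This proves (b) and the last statement.

In case (c), $\mu_1$ and $\mu_2$ have a common mean $\bar\mu\ge m$. The function $w(|\mathbf K|)$ is convex, so Jensen's inequality bounds (10) below by $w(\bar\mu|\mathbf u_{1T}+\mathbf u_{2T}|)\ge w(k_{\rm b})$. ∎

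The value $w(k_{\rm b})$ cannot be improved in general. It is approached as $M_i\to m$, and also by decays near threshold, such as $\tilde t\to t\tilde\chi_1^0$ with a hadronic top.

Partial knowledge of the spectrum gives a stronger benchmark. Suppose that a neutrino-free chain contains a two-body step $X\to Y$ plus a massless visible particle, where $X$ and $Y$ are each scalar or Majorana. By Lemma 1, the chain consists of three independent isotropic kicks. The middle one has size $\eta_0=\ln(M_X/M_Y)$.

Two kicks combine according to

$$\cosh\eta''=\cosh\eta\cosh\eta'+\sinh\eta\sinh\eta'\cos\theta ,$$

with $\cos\theta$ uniform. This is symmetric in $\eta$ and $\eta'$, so the averages commute. For subharmonic $F$,

$$A_\eta A_{\eta_0}A_{\eta'}F=A_{\eta_0}A_\eta A_{\eta'}F\ \ge\ A_{\eta_0}F .$$

A one-step model with kick $\eta_0$ therefore bounds every such chain, wherever that step occurs.

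### 4.3 Coverage by ordinary cuts

No single cut is cascade-proof, but a family of cuts can be certified as a whole. Choose any set of squark and gluino production processes, and define two counts.

- $N_-(k)$ is the number of produced pairs with $k_{\rm b}>k$. Pairs of different species are counted with the factor $B_1B_2$.
- $N_+(k)$ is the number of produced pairs with $k_{\max}>k$.

Here

$$k_{\max}=\max_{\mathbf e}\sum_{i=1,2}\left[\frac{M_i^2+m^2}{2M_i}\,\mathbf u_i\cdot\mathbf e+\frac{M_i^2-m^2}{2M_i}\sqrt{1+(\mathbf u_i\cdot\mathbf e)^2}\right],\tag{11}$$

with $\mathbf e$ a transverse unit vector. Finally, set $n(k)=n_j$ for $k_j\le k<k_{j+1}$, with $k_{J+1}=\infty$.

**Theorem 3.** *Suppose that some weight of the form (6), vanishing on $[0,k_0]$, satisfies*

$$\int_{k_0}^\infty w'\,N_-\,dk\ >\ \int_{k_0}^\infty w'\,\min\{n,N_+\}\,dk .\tag{12}$$

*Then every spectrum with this production and LSP mass, and with at least the assumed values of $B_1B_2$, is found in at least one region.*

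*Proof.* We first show that no decay gives a MET above $k_{\max}$. Write $\mathbf u\cdot\mathbf e=\sinh\zeta$. Then

$$\mathbf v\cdot\mathbf e\le\cosh\eta\sinh\zeta+\sinh\eta\cosh\zeta=\sinh(\zeta+\eta).$$

By (1),

$$\mu\,\mathbf v\cdot\mathbf e\ \le\ \tfrac12\Big(Me^{\zeta}-\frac{\mu^2}{M}e^{-\zeta}\Big)\ \le\ \tfrac12\Big(Me^{\zeta}-\frac{m^2}{M}e^{-\zeta}\Big).$$

The right side is the summand of (11). Hence the yield of the chosen processes obeys $N\le N_+$.

If the spectrum is not found, then $N(k)\le N(k_j)\le n_j$ on each interval $[k_j,k_{j+1})$. By (5), $S_w$ is then at most the right side of (12). By Theorem 2, it is at least the left side. This is a contradiction. ∎

For gluino pairs or same-species squark pairs, no decay information enters (12). The intermediate masses, mixings and branching fractions all drop out. One production calculation thus settles a continuum of pMSSM points, with no prior.

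For these processes the certificate also loses nothing in the degenerate limit. As $M\to m$, we have $k_{\max}\to k_{\rm b}$ and $N_+\to N_-$. With the weight (9), inequality (12) then holds exactly when the benchmark itself is found.

### 4.4 Impact of background uncertainties

The weight can also be applied directly. Let $B_w$ and $V_w$ be the mean and statistical variance of the weighted background, and let $\delta$ be its relative systematic uncertainty. In the Gaussian approximation the expected significance is

$$Z_w=\frac{S_w}{\sqrt{V_w+\delta^2B_w^2}} .$$

It is linear in $S_w$, so Theorem 2 bounds it below for every spectrum.

In the systematics-limited regime emphasized in [1], only $S_w/B_w$ matters. Let $N_B(k)$ be the background count above $k$. Then

$$\frac{S_w}{B_w}\ \ge\ \frac{\int w'N_B\,(N_-/N_B)\,dk}{\int w'N_B\,dk}.$$

This is an average of the benchmark's signal-to-background ratios over all cuts above $k_0$. When the benchmark is harder than the background, the guarantee costs nothing relative to a cut at $k_0$.

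As an illustration, take $N_-\propto e^{-\alpha k}$ and $N_B\propto e^{-\beta k}$ with $\lambda<\alpha<\beta$. The weight (9) then multiplies the ratio at $k_0$ by $(\beta-\lambda)/(\alpha-\lambda)>1$. The variance is finite only if $\beta>2\lambda$, which requires $m>3/\beta$. The method is therefore best suited to heavy LSPs.

### 4.5 Cases that remain difficult

The zero-kick benchmark has little MET when $m\ll M$. A useful bound then needs a known decay step, as in Section 4.2.

For unequal parents, neutrinos can make $\mu_1\ne\mu_2$ and cancel the MET. Bound (a) can then vanish, and one must use (b).

Our regions are inclusive. Existing analyses, including the thirteen inclusive regions of the ATLAS monojet search [12], also cut on jets, leptons and the angle between jets and MET. We do not bound the efficiency of those cuts, so their published thresholds cannot simply be inserted in (12).

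## 5. Long-Lived Sparticles

### 5.1 Survival to a detector radius

Suppose that a chain ends in a long-lived chargino with probability $B$. Let $r=|\mathbf v_T|$, where $v$ is now the chargino's four-velocity. Its probability to reach the transverse radius $R$ is

$$f(r)=e^{-\ell/r},\qquad \ell=\frac{R}{c\tau}.$$

Lemma 1 applies to $v$ whether or not the chain contains neutrinos.

**Theorem 4.** *The inequality $A_\eta f\ge f$ holds for all parent velocities and all kicks if and only if*

$$c\tau\ \le\ \varphi^{5/2}R\simeq3.33\,R,\qquad \varphi=\frac{1+\sqrt5}{2}.\tag{13}$$

*In this range each parent gives on average at least $B\,f(|\mathbf u_T|)$ charginos that reach $R$, whatever its cascade.*

*Proof.* On functions of $r$, equation (4) becomes $\Delta f=(1+r^2)f''+(3r+1/r)f'$. Hence

$$\Delta f=\frac{f}{r^2}\,Q(r),\qquad Q(r)=\ell^2\Big(1+\frac1{r^2}\Big)+\ell\Big(r-\frac1r\Big).$$

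The function $f$ is smooth on the beam axis, where all its derivatives vanish. It is therefore subharmonic exactly when $\ell\ge r(1-r^2)/(1+r^2)$ for all $r>0$.

The right side is largest where $r^4+4r^2=1$, that is, at $r^2=\sqrt5-2=\varphi^{-3}$. There $(1-r^2)/(1+r^2)=\varphi^{-1}$, so the maximum is $\varphi^{-5/2}$. Lemma 2 completes the proof. ∎

The fourth ATLAS pixel layer lies at $R=122.5$ mm, so (13) reads $c\tau\le408$ mm. Pure winos have $c\tau\simeq58$ mm and pure higgsinos have 7–14 mm [13]. Both are well inside this range. The gluino interpretation in [13] uses direct three-body decays, whereas Theorem 4 covers every chain.

### 5.2 Angular acceptance and stable charginos

A pseudorapidity window can be included. Let $y$ be the pseudorapidity and $\chi(y)$ an even function. Write $\Delta=\nabla^2+\mathcal D^2+2\mathcal D$ with $\mathcal D=\mathbf u\cdot\nabla$. Using $\mathcal Dy=0$, $\partial_ry=-\tanh y/r$ and $\nabla^2\chi=\chi''/r^2$, we find

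$$\Delta(f\chi)=\frac{f}{r^2}\Big[Q\chi-\frac{2\ell}{r}\tanh y\;\chi'+\chi''\Big].\tag{14}$$

With $x=\ell/r$, the inequality $x^2-x\ge x-1$ gives

$$Q=\ell^2+x^2-x+\frac{\ell^2}{x}\ \ge\ \ell^2+2\ell-1\equiv\omega^2 .$$

Assume $\omega^2>0$ and $d\equiv\pi/(2\omega)\le y_0$. Take $\chi=1$ for $|y|\le y_0-d$, then $\chi=\cos[\omega(|y|-y_0+d)]$ up to $|y|=y_0$, and $\chi=0$ beyond.

This function decreases with $|y|$ and satisfies $\chi''\ge-\omega^2\chi$ as a distribution. Smoothing with an even, unimodal kernel preserves both properties. Thus (14) is non-negative.

Each parent therefore gives on average at least $B f\chi$ charginos that reach $R$ within $|y|<y_0$, with $f\chi$ evaluated at the parent's velocity. For winos in the ATLAS barrel, $\ell=2.11$ and $y_0=1.9$. The bound then keeps full weight for parents with $|y|\le1.33$.

For detector-stable charginos, note that $t(r)=\ln(r/\sqrt{1+r^2})$ satisfies $\Delta t=0$ for $r>0$. The function $\max\{0,\,1-t(r)/t(r_*)\}$ is convex in $t$, so it is subharmonic. It vanishes for $r\le r_*$ and never exceeds one. Evaluated at the parent's velocity, it bounds from below the probability that the chargino has $p_T>m r_*$.

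### 5.3 A rate estimate without simulation

The remaining input is the parent spectrum. For gluinos at leading order, it can be bounded by total cross sections alone.

At fixed transverse mass $m_T$ and rapidities $y_{1,2}$, the parton momentum fractions do not depend on the gluino mass $M$. We choose the scales as functions of $m_T$. Put

$$\xi=\frac{M^2}{m_T^2},\qquad T=\frac{M^2-\hat t}{\hat s},\qquad U=1-T .$$

Here $T$ depends only on $y_1-y_2$. Up to mass-independent factors, the Born cross sections [14] are

$$gg:\quad \cosh(y_1-y_2)+2\xi(1-\xi),$$

$$q\bar q:\quad T^2+U^2+2\xi TU-a_t(T+\xi U)-a_u(U+\xi T)+\tfrac49(a_t^2+a_u^2)+\tfrac19\,\xi a_ta_u .$$

For each quark flavour and chirality, $a_t=(M^2-\hat t)/(m_{\tilde q}^2-\hat t)$, and $a_u$ is defined likewise.

Changing $\xi$ reduces the $gg$ expression by at most a factor $2/3$. For decoupled squarks, $a_t=a_u=0$ and the $q\bar q$ expression lies in $[\tfrac12,1]$. For arbitrary squarks, completing the square in $a_t\pm a_u$ gives the minimum

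$$\frac74(1-\xi^2)\left[\frac1{8+\xi}+\frac{(T-U)^2}{8-\xi}\right].$$

Let $\sigma_{\rm dec}(M')$ be the total cross section at gluino mass $M'>M$ with decoupled squarks. Comparing integrands gives, for any non-negative parton densities,

$$\sigma(M;\,m_T>M')\ \ge\ C\,\sigma_{\rm dec}(M').\tag{15}$$

For decoupled squarks, $C=\tfrac12$. For arbitrary squarks, $C=7(1-\xi'^2)/[4(8+\xi')]$ with $\xi'=M^2/M'^2$.

Choose increasing masses $M_j'$ and set $r_j=\sqrt{M_j'^2/M^2-1}$, with $f(r_0)\equiv0$. Theorem 4 and (15) bound the number of charginos reaching $R$, per unit luminosity and without an angular cut:

$$\sigma_{\rm track}\ \ge\ 2B\sum_{j\ge1}\big[f(r_j)-f(r_{j-1})\big]\,C_j\,\sigma_{\rm dec}(M_j').\tag{16}$$

Table 1 lists the inputs for a 1.5 TeV gluino and a wino lifetime.

| $M'$ (TeV) | 1.6 | 1.7 | 1.8 | 1.9 | 2.0 | 2.1 | 2.2 |
|---|---|---|---|---|---|---|---|
| $\sigma_{\rm dec}$ (fb) | 8.9 | 5.1 | 2.9 | 1.7 | 1.0 | 0.60 | 0.36 |
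| $f(r_j)$ | 0.0034 | 0.019 | 0.041 | 0.066 | 0.091 | 0.116 | 0.140 |
| $C_j$, any squarks | 0.045 | 0.079 | 0.104 | 0.124 | 0.140 | 0.152 | 0.162 |

*Table 1: Inputs to (16) for $M=1.5$ TeV and $\ell=2.11$ at 13 TeV. The cross sections are rounded resummed values [15].*

The bound evaluates to $0.26\,B$ fb for decoupled squarks and $0.05\,B$ fb for arbitrary squarks. For $B=2/3$ and 136 fb$^{-1}$, these correspond to about 24 and 5 charginos, for any cascade and any chargino mass.

These numbers are estimates, because they insert higher-order cross sections into a leading-order inequality. They are counts before the trigger, isolation and disappearance requirements. The track and MET bounds hold separately, and we have not proved a bound on their coincidence.

## 6. Conclusions

We have turned the robustness question of [1] into statements that hold for every squark and gluino cascade. The results are as follows.

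(*i*) The MET weights that no pair of visible cascades can degrade are exactly those of equation (6). They must grow exponentially, at a rate of at least $3/(2m)$.

(*ii*) For these weights, one benchmark bounds every neutrino-free topology, including the asymmetric squark–gluino topologies identified in [7]. For parents of the same species it bounds all decays.

(*iii*) Inequality (12) certifies that all such spectra are found by at least one inclusive MET cut. It involves no prior and no scan over decay parameters.

(*iv*) A cascade can only increase the survival probability of a chargino if and only if $c\tau\le\varphi^{5/2}R$.

These results show in what sense the degenerate worst case of [6] is justified, and why a single cut does not share that property. They fall short of a new experimental exclusion. That would require evaluating (12) for an inclusive MET measurement, or bounding the efficiency of the jet and angular cuts in existing searches.
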